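\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\rv}{{\rho^\vee}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\newcounter{numstep}
\newcommand{\step}[1]{\par\medskip\stepcounter{numstep}%
\noindent{\bf Step \arabic{numstep}. #1}\par\nopagebreak\smallskip}

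\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exple}{Example}

\begin{document}

\title[Intersection numbers and Levi multiplicities]
{Schubert intersection numbers and multiplicities of Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a complex semisimple group $G$, with Levi
subgroup $L$. To a Levi-movable Schubert problem on $G/P$ with $d$ solutions,
Belkale, Kumar and Ressayre attach a sequence $m(n)$ of tensor product
multiplicities of $L$. They prove that $d=1$ implies $m(n)=1$ for all $n$, which
generalizes Fulton's conjecture. They leave open whether $d$ and $m(1)$ satisfy
any numerical relation in general.

We prove that $d\leq m(1)$ for every $P$ when $G$ is simply laced. For arbitrary
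$G$, the number $d/\kappa$ is an integer not exceeding $m(1)$, where $\kappa$ is an
explicit product of squared root lengths and their inverses. In simply laced types,
it follows that the Belkale--Kumar--Ressayre theorem has a converse, and that
$m(1)=1$ forces $m(n)=1$ for all $n$. Examples show that $m(1)$ is not bounded by
any function of $d$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex semisimple group $G$ and a standard parabolic subgroup $P$ with Levi
subgroup $L$. The Schubert classes $\sigma_u\in H^{2\ell(u)}(G/P)$ are indexed by
the set $W^P$ of minimal length representatives of $W/W_P$. The longest element
$u_0$ of $W^P$ gives the class of a point. A \emph{Schubert problem} is a tuple
$(u_1,\dots,u_s)$ in $W^P$ such that $\sum_a\ell(u_a)=\dim G/P$. Its number of
solutions $d$ is defined by
\begin{equation}
\label{eq:d}
\sigma_{u_1}\cdots\sigma_{u_s}=d\,\sigma_{u_0}.
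\end{equation}
For $u\in W^P$, let $\Phi(u)$ be the set of positive roots that $u$ makes negative.
The weight
$$
\lambda(u)=u^{-1}\rho-\rho=-\sum_{\beta\in\Phi(u)}\beta
$$
is dominant for $L$. The problem is \emph{Levi-movable} if $d\neq0$ and
\begin{equation}
\label{eq:levi}
\lambda(u_1)+\cdots+\lambda(u_s)-\lambda(u_0)
\ \text{ vanishes on the center of }\operatorname{Lie}(L).
\end{equation}
For $s=3$, the numbers $d$ of Levi-movable problems are the nonzero structure
constants of the Belkale--Kumar product \cite{BK}. This paper compares $d$ with the
multiplicities
$$
m(n)=\dim\big(V_L(n\lambda(u_1))\otimes\cdots\otimes V_L(n\lambda(u_s))\big)^{[L,L]},
\qquad m=m(1),
$$
where $V_L(\lambda)$ is the irreducible $L$-module of highest weight $\lambda$.

On a Grassmannian, $d$ is a Littlewood--Richardson coefficient and $m=d^2$.
Fulton's conjecture, proved in \cite{KTW}, says that such a coefficient equal to $1$
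remains equal to $1$ when the weights are stretched. Belkale, Kumar and Ressayre
extended it to all groups in the following form \cite[Theorem 1.4]{BKR}.

\begin{theo}
\label{th:BKR}
If a Levi-movable problem has $d=1$, then $m(n)=1$ for every $n\geq1$.
\end{theo}

The assumption is cohomological, and the converse fails in general. In the
introduction of \cite{BKR}, the authors point out that no numerical relation between
$d$ and $m$ is known for general $G/P$, beyond the fact that $m\neq 0$. Already for a
Borel subgroup, where $L$ is a torus and $m=1$, finding $d$ was a conjecture of
Belkale and Kumar. It was settled by Francone and Ressayre \cite[Theorem 1]{FR}.

\begin{theo}
\label{th:FR}
If $P$ is a Borel subgroup, every Levi-movable triple has $d=1$.
\end{theo}

Our main result gives a relation for all $G$ and all $P$. Normalize the
$W$-invariant scalar product so that the short roots of each simple factor have
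squared length $1$, all roots of a simply laced factor being short. Set
$$
N(u)=\prod_{\beta\in\Phi(u)}(\beta,\beta),
\qquad
\kappa=\frac{N(u_1)\cdots N(u_s)}{N(u_0)}.
$$

\begin{theo}
\label{th:main}
For every Levi-movable problem, $d/\kappa$ is an integer and
$$
1\leq d/\kappa\leq m.
$$
In particular, $d\leq m$ if $G$ is simply laced.
\end{theo}

Thus $m=1$ implies $d=\kappa$. With Theorem~\ref{th:BKR}, this decides exactly when
$d=1$.

\begin{coro}
\label{cor:fulton}
A Levi-movable problem has $d=1$ if and only if $m=1$ and $\kappa=1$. If $G$ is
simply laced, then
$$
d=1\iff m(1)=1\iff m(n)=1\text{ for every }n\geq1.
$$
\end{coro}

The last equivalence is Fulton's conjecture in its original form, for the weights
$\lambda(u_a)$. The first one applies to the eigencone of $G$. Each Levi-movable
triple for a maximal $P$ gives an inequality of this cone, and those with $d=1$ form
an irredundant system \cite{BK,Res}. In types $D$ and $E$, as in type $A$, this
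system is therefore selected among the Levi-movable triples by a tensor product
multiplicity being equal to $1$.

Theorem~\ref{th:main} contains Theorem~\ref{th:FR}: in that case the sets
$\Phi(u_a)$ partition the positive roots \cite[Corollary 44]{BK}, so $\kappa=1$.
More generally, it gives $d=\kappa$ for all Levi-movable triples as soon as every
simple factor of $[L,L]$ has type $A_1$. For spinor varieties, it bounds shifted
Littlewood--Richardson coefficients by the ordinary coefficients of the doubled
shapes. That case can be read off from Purbhoo's work \cite{Pur}; see also
\cite{Ngu}. In Section~\ref{sec:examples} we show that the factor $\kappa$ is
needed, that $d=m>1$ occurs, and that $d$ gives no upper bound on $m$.

\bigskip

Here is the plan of the proof. The number $d/\kappa$ is the intersection number of
the same problem for the Langlands dual group, so we work in that group. We
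translate the Schubert varieties by elements $\exp(z_ae)$, where $e$ is a principal
nilpotent element. A point $x$ of their intersection gives a curve
$t\mapsto\exp(-te)x$ in the flag variety. Condition \eqref{eq:levi} becomes an
equality of degrees, which forces this curve to stay in the open cell except at the
times $z_a$. The Levi factor of its Gauss decomposition then solves a differential
equation, an oper, which is singular only at the $z_a$. We show that this oper
determines $x$, also infinitesimally. A theorem of Rybnikov \cite{Ryb} says that the
relevant opers form a scheme of length $m$, and the inequality follows. We also
identify the opers that occur. This gives an exact description of $d/\kappa$ as a
number of lines in the multiplicity space (Corollary~\ref{cor:lines}).

For Grassmannians, the degree count goes back to Eisenbud and Harris \cite{EH}, and
the link between these intersections, differential operators and multiplicity spaces
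is due to Mukhin, Tarasov and Varchenko \cite{MTV}. Such translates of Schubert
varieties in other flag varieties were studied by Sottile \cite{Sot}. The local
computations of Section~\ref{sec:prep} are parabolic versions of Frenkel's
description of Miura opers by Schubert cells \cite{Fre04}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Flag varieties and opers}

\subsection{Notation}

We fix a maximal torus $T\subset L$ and opposite Borel subgroups $B\subset P$ and
$B^-$ containing $T$, with unipotent radicals $U$ and $U^-$. Let $U_P$ be the
unipotent radical of $P$, let $U_P^-$ be its opposite, and set $U_L^-=U^-\cap L$.
Then $U^-=U_P^-U_L^-$. Lie algebras are denoted by gothic letters. We write
$\fl=\fs\oplus\fz$, where $\fs=[\fl,\fl]$ and $\fz$ is the center. The sets of simple
roots of $G$ and $L$ are $\Delta$ and $\Delta_L$, and $\rho$ and $\rv$ are the half
sums of the positive roots and coroots of $G$. For $w\in W$, we choose a
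representative $\dot w\in G$.

For $u\in W^P$, the cell $C^u=B^-\dot uP/P$ has codimension $\ell(u)$. Its closure
$X^u$ has class $\sigma_u$, and is the union of the cells $C^v$ with $v\geq u$ in the
Bruhat order.

The papers \cite{BK,BKR} index the same class by $w=w_0uw_{0,P}$, where $w_0$ and
$w_{0,P}$ are the longest elements of $W$ and $W_P$. Their weight $\chi_w$ is
$-w_{0,P}\lambda(u)$. Hence their modules $V_L(n\chi_w)$ are dual to ours, and the
numbers $m(n)$ are the same. Our definition of Levi-movability is the numerical
criterion of \cite[Theorem 15]{BK}.

\subsection{Passing to the dual group}

Let $G^\vee$ be the adjoint group whose roots are the coroots of $G$, and let
$P^\vee$ be its standard parabolic subgroup of the same type as $P$. The set $W^P$ is
the same for both groups. So a Schubert problem also has a number of solutions
$d^\vee$ on $G^\vee/P^\vee$.

\begin{lemma}
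\label{lem:dual}
We have $d=\kappa\,d^\vee$.
\end{lemma}

\begin{proof}
Pullback embeds $H^*(G/P)$ in $H^*(G/B)$ and preserves the classes $\sigma_u$, so we
may compute in $G/B$. Let $E$ be the real span of the roots. For $\alpha\in\Delta$,
let $\partial_\alpha f=(f-s_\alpha f)/\alpha$ be the divided difference operator on
the symmetric algebra $S(E)$, and define $\partial_w$ by means of a reduced word. By
\cite{BGG}, the formula
$$
f\longmapsto\sum_{\ell(w)=\deg f}\partial_w(f)\,\sigma_w
\qquad(f\text{ homogeneous})
$$
gives a ring isomorphism from the coinvariant algebra of $W$ onto $H^*(G/B,\RR)$.

Realize the roots of $G^\vee$ in $E$ as the vectors $\beta/(\beta,\beta)$. Then
$\partial_\alpha^\vee=(\alpha,\alpha)\partial_\alpha$. The roots in $\Phi(w)$ are
conjugate, one by one, to the simple roots in a reduced word for $w$. Hence
$\partial_w^\vee=N(w)\partial_w$, and $\sigma_w\mapsto N(w)\sigma_w^\vee$ is a ring
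isomorphism $H^*(G/B,\RR)\to H^*(G^\vee/B^\vee,\RR)$. Apply it to \eqref{eq:d}.
\end{proof}

\subsection{Opers}
\label{sec:opers}

Choose nonzero root vectors $e_\alpha$ for $\alpha\in\Delta$, and set
$$
e=\sum_{\alpha\in\Delta}e_\alpha,\qquad e_L=\sum_{\alpha\in\Delta_L}e_\alpha.
$$
Let $\bz=(z_1,\dots,z_s)$ be distinct complex numbers. For a $\CC$-algebra $R$, set
$$
R_\bz=R\big[t,\ (t-z_1)^{-1},\dots,(t-z_s)^{-1}\big].
$$
A prime denotes the derivative in $t$. Gauge transformations act on connections by
$$
\gamma\cdot(\partial_t+A)=\partial_t+\Ad(\gamma)A-\gamma'\gamma^{-1}.
$$
A group-valued function $y$ \emph{solves} $\partial_t+A$ if $A=-y'y^{-1}$. In this
case $\gamma y$ solves $\gamma\cdot(\partial_t+A)$.

A \emph{$\fg$-oper} over $R_\bz$ is a $U^-(R_\bz)$-orbit of connections
$\partial_t+e+b$ with $b\in\fb^-\otimes R_\bz$. Likewise, an \emph{$\fs$-oper} is a
$U_L^-(R_\bz)$-orbit of connections $\partial_t+e_L+b$ with
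$b\in(\fb^-\cap\fs)\otimes R_\bz$. The references below exchange the roles of $B$ and
$B^-$, which amounts to applying a Chevalley involution.

The following fact is due to Drinfeld and Sokolov \cite{DS}.

\begin{lemma}
\label{lem:free}
If $\gamma\in U^-(R_\bz)$ fixes $\partial_t+e$, then $\gamma=1$.
\end{lemma}

\begin{proof}
Grade $\fg$ by the height of roots. Write $\gamma=\exp\xi$ and suppose $\xi\neq0$.
Let $\xi_j$ be the nonzero component of $\xi$ of degree $-j$, with $j\geq1$ minimal.
The component of degree $1-j$ of $\Ad(\gamma)e-\gamma'\gamma^{-1}-e$ is $[\xi_j,e]$.
It is nonzero, because $\ad e$ is injective on $\fu^-$.
\end{proof}

Let $\mu$ be a dominant integral coweight of $\fs$, and let $\tau$ be the coordinate
$t-z_a$ at $z_a$, or $1/t$ at $\infty$. An $\fs$-oper is \emph{$\mu$-regular} at that
point if a gauge transformation over $R\lau\tau$, with values in the negative Borel
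subgroup of the adjoint group of $\fs$, brings it to the form
\begin{equation}
\label{eq:mureg}
\partial_\tau+\sum_{\alpha\in\Delta_L}\tau^{\langle\alpha,\mu\rangle}e_\alpha+b(\tau),
\qquad b(\tau)\in(\fb^-\cap\fs)\otimes R\pow\tau.
\end{equation}
Such an oper has a regular singularity, its residue corresponds to the coweight $\mu$
and determines it, and it satisfies the no-monodromy equations. These conditions cut
out the scheme of $\mu$-regular opers; see \cite[Section 2.9]{FG} and
\cite[Section 2.3]{FFR}.

\subsection{The number of opers}

Let $\bmu=(\mu_1,\dots,\mu_s)$ be dominant integral coweights of $\fs$. They are
dominant weights of the Langlands dual Lie algebra $\fs^\vee$. Let $V_{\bmu}$ be the
tensor product of the corresponding irreducible $\fs^\vee$-modules. Its space of
highest weight vectors is $\bigoplus_\nu M_\nu$, where $M_\nu$ is the part of weight
$\nu$. In particular, $M_0$ is the space of invariants.

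Let $\Op(\bz,\bmu)$ be the affine scheme of $\fs$-opers that are $\mu_a$-regular at
each $z_a$ and have at most a regular singularity at $\infty$. Its coordinate ring is
a quotient of the Gaudin algebra of $\fs^\vee$ at $\bz$, and it acts on each $M_\nu$.
We use the following results.

\begin{theo}
\label{th:Ryb}
\begin{enumerate}
\item \cite[Main Theorem]{Ryb} The module $\bigoplus_\nu M_\nu$ is free of rank one
over the coordinate ring of $\Op(\bz,\bmu)$.
\item \cite[Main Corollary]{Ryb} For general $\bz$, this action is diagonalizable
with simple spectrum.
\item \cite[Theorem 2.7]{Fre05} The opers in the support of $M_\nu$ have at $\infty$
the residue corresponding to $\nu^*$, the highest weight of the dual module.
\end{enumerate}
\end{theo}

By (1), the scheme $\Op(\bz,\bmu)$ is finite. Let $\Op_0(\bz,\bmu)$ be the union of
its connected components whose closed point has at $\infty$ the residue of a
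$0$-regular oper. By (3), the part of $\bigoplus_\nu M_\nu$ supported on these
components is $M_0$. Therefore
\begin{equation}
\label{eq:length}
\operatorname{length}\Op_0(\bz,\bmu)=\dim M_0.
\end{equation}
For general $\bz$, this scheme is reduced by (1) and (2), and its points correspond
to the eigenlines of the Gaudin algebra in $M_0$.

\section{Formulation of the main theorem in terms of opers}
\label{sec:setting}

The statement of this section will be applied to $G^\vee$, so it involves coroots in
place of roots. From here to the end of Section~\ref{sec:embedding}, the group $G$ is
adjoint. Then $\rv$ is a cocharacter of $T$. For $u\in W^P$, set
$$
\mu(u)=u^{-1}\rv-\rv.
$$
If $\alpha$ is a positive root of $L$, then $u\alpha$ is positive, so
\begin{equation}
\label{eq:dominant}
\langle\alpha,u^{-1}\rv\rangle\geq1.
\end{equation}
Hence the component of $\mu(u)$ in $\fs$ is a dominant integral coweight. When
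speaking of $\fs$-opers, we also denote this component by $\mu(u)$.

Fix a Schubert problem $(u_1,\dots,u_s)$, with $d$ solutions, such that
\begin{equation}
\label{eq:colevi}
\mu(u_1)+\cdots+\mu(u_s)-\mu(u_0)\in\fs.
\end{equation}
Set $\bmu=(\mu(u_1),\dots,\mu(u_s))$. Consider the scheme-theoretic intersection
$$
\Omega=\exp(z_1e)X^{u_1}\cap\cdots\cap\exp(z_se)X^{u_s}\subset G/P,
$$
and the $\fz$-valued function
$$
c(t)=\sum_{a=1}^s\frac{\mu(u_a)_\fz}{t-z_a},
$$
where the subscript denotes the component in $\fz$.

The group $U_L^-$ fixes $\fz$. It also fixes $e_\alpha$ for
$\alpha\in\Delta\setminus\Delta_L$, because the difference of two simple roots is not
a root. Hence the map
\begin{equation}
\label{eq:miura}
\partial_t+e_L+b\longmapsto\partial_t+e+b+c(t)
\end{equation}
commutes with the gauge action of $U_L^-(R_\bz)$. So it sends an $\fs$-oper to a
well-defined $\fg$-oper, which we call its \emph{Miura transform}. The
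\emph{trivial} $\fg$-oper is the class of $\partial_t+e$.

\begin{theo}
\label{th:embedding}
Assume \eqref{eq:colevi}. For any distinct $z_1,\dots,z_s$, the scheme $\Omega$ is
finite of length $d$, and there is a closed embedding
$$
\op:\Omega\longrightarrow\Op_0(\bz,\bmu).
$$
The closed points of its image are exactly the points of $\Op_0(\bz,\bmu)$ whose
Miura transform is trivial.
\end{theo}

\section{Preliminaries to the proof}
\label{sec:prep}

In this section, $R$ is a finite-dimensional local $\CC$-algebra. We need points with
values in $R$ because $\Omega$ may be nonreduced.

\subsection{Orbits of the principal nilpotent element}

We begin with a classical observation, in the spirit of Kostant's work on principal
nilpotent elements.

\begin{lemma}
\label{lem:bigcell}
For every $w\in W$, the element $\exp(-e)\dot w$ belongs to $U^-TU$.
\end{lemma}

\begin{proof}
Write $\exp(-e)\dot w\in n\dot yB$ with $n\in U^-$ and $y\in W$. Since
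$\rv\in\Ad(\dot w)\fb$ and $\Ad(\exp(-e))\rv=\rv+e$, we get
$$
\Ad(n^{-1})(\rv+e)\in(e+\fb^-)\cap\Ad(\dot y)\fb.
$$
The subspace $\Ad(\dot y)\fb$ is a sum of weight spaces, so it contains every
$e_\alpha$ with $\alpha\in\Delta$. This forces $y=1$.
\end{proof}

\begin{lemma}
\label{lem:expansion}
Let $g\in G(R)$, $w\in W$ and $z\in\CC$. Set $\tau=t-z$.
\begin{enumerate}
\item If $\exp(-ze)g\in U^-(R)\,\dot w\,P(R)$, then
$$
\exp(-te)g=\tau^{\rv}\,h\,\tau^{-w^{-1}\rv}\,p
$$
with $h\in(U^-TU)(R\pow\tau)$ and $p\in P(R)$.
\item If $g\in U(R)\,\dot w\,P(R)$, then
$$
\exp(-te)g=t^{\rv}\,h\,t^{-w^{-1}\rv}\,p
$$
with $h\in(U^-TU)(R\pow{1/t})$ and $p\in P(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), write $\exp(-ze)g=n\dot wp$. Since
$\exp(-\tau e)=\tau^{\rv}\exp(-e)\tau^{-\rv}$, the formula holds with
$$
h=\exp(-e)\,(\tau^{-\rv}n\tau^{\rv})\,\dot w.
$$
As $n\in U^-(R)$, the middle factor is polynomial in $\tau$ and equals $1$ at
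$\tau=0$. By Lemma~\ref{lem:bigcell}, $h$ sends the closed point of
$\Spec R\pow\tau$ into the open set $U^-TU$. Hence it factors through this open set.

In case (2), write $g=n\dot wp$ with $n\in U(R)$. The same computation applies with
$t$ in place of $\tau$. This time $t^{-\rv}nt^{\rv}$ is polynomial in $1/t$ and equals
$1$ at $t=\infty$.
\end{proof}

\subsection{A count of degrees}

We call $x\in(G/P)(R)$ \emph{adapted} if its underlying closed point $\bar x$
satisfies $\exp(-te)\bar x\in U_P^-P/P$ for every
$t\in\CC\setminus\{z_1,\dots,z_s\}$. The next proposition is the only place where
\eqref{eq:colevi} is used.

\begin{prop}
\label{prop:cells}
Every $x\in\Omega(R)$ is adapted. Moreover, if $g\in G(R)$ lifts $x$, then
$$
\exp(-z_ae)g\in U^-(R)\,\dot u_a\,P(R)\ \text{ for all }a,
\qquad\text{and}\qquad
g\in U(R)\,\dot w_0\,P(R).
$$
\end{prop}

\begin{proof}
Assume first that $R=\CC$. Choose a dominant character $\omega$ of $T$ whose
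stabilizer in $W$ is $W_P$. It extends to $P$. Let $D$ be the matrix coefficient of a
highest weight vector of the irreducible $G$-module of highest weight $\omega$,
normalized by $D(1)=1$. Then
$$
D(nh_0yp)=\omega(h_0)\,D(y)\,\omega(p)
\qquad(n\in U^-,\ h_0\in T,\ y\in G,\ p\in P),
$$
and $D$ is nonzero exactly on $U_P^-P$.

For $v\in W^P$, set
$$
k(v)=-\langle\omega,\mu(v)\rangle=\langle\omega-v\omega,\rv\rangle.
$$
If $u<v$ in $W^P$, then $u\omega-v\omega$ is a nonzero sum of positive roots. So $k$
is strictly increasing for the Bruhat order.

Define $v_1,\dots,v_s,v_\infty\in W^P$ by the conditions $\exp(-z_ae)x\in C^{v_a}$
and $x\in U\dot v_\infty P/P$. We have $v_a\geq u_a$ and $v_\infty\leq u_0$. By
Lemma~\ref{lem:expansion}, the polynomial $f(t)=D(\exp(-te)g)$ is nonzero, has degree
$k(v_\infty)$, and vanishes to order exactly $k(v_a)$ at $z_a$. Hence
$$
\sum_ak(u_a)\leq\sum_ak(v_a)\leq\deg f=k(v_\infty)\leq k(u_0).
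$$
The two ends are equal by \eqref{eq:colevi}, since $\omega$ vanishes on the coroots
of $L$. It follows that $v_a=u_a$, that $v_\infty=u_0$, and that $f$ has no zero
outside $\{z_1,\dots,z_s\}$. As $\dot u_0P=\dot w_0P$, this proves the case $R=\CC$.

For general $R$, the morphism $\exp(-z_ae)x:\Spec R\to X^{u_a}$ sends the closed
point into the open subscheme $C^{u_a}$, so it factors through $C^{u_a}$. The orbit
map $U^-\to C^{u_a}$ has a section, and $G\to G/P$ is a $P$-torsor. This gives the
first inclusion. The second is obtained in the same way from the open $U$-orbit.
\end{proof}

\subsection{The oper of an adapted point}
\label{sec:construction}

Let $x\in(G/P)(R)$ be adapted, and let $g\in G(R)$ lift it. The morphism
$\exp(-te)g:\Spec R_\bz\to G$ factors through the open subscheme
$U_P^-P\simeq U_P^-\times P$. So we can write uniquely
\begin{equation}
\label{eq:gauss}
\exp(-te)g=v\,q,\qquad v\in U_P^-(R_\bz),\quad q\in P(R_\bz).
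\end{equation}
The factor $v$ depends only on $x$. Consider the connection
$v^{-1}\cdot(\partial_t+e)$. It lies in $\partial_t+e+\fb^-\otimes R_\bz$, because $v$
takes values in $U^-$. It also lies in $\partial_t+\fp\otimes R_\bz$, because $q$
solves it. Since $e\in\fp$ and $\fb^-\cap\fp=(\fb^-\cap\fs)\oplus\fz$, we obtain
\begin{equation}
\label{eq:connection}
v^{-1}\cdot(\partial_t+e)=\partial_t+e+b_x+c_x,
\qquad b_x\in(\fb^-\cap\fs)\otimes R_\bz,\quad c_x\in\fz\otimes R_\bz.
\end{equation}
We define $\op(x)$ to be the $\fs$-oper represented by $\partial_t+e_L+b_x$. The
construction is functorial in $R$.

\begin{lemma}
\label{lem:local}
Keep this notation, and let $u\in W^P$.
\begin{enumerate}
\item If $\exp(-z_ae)g\in U^-(R)\,\dot u\,P(R)$, then $\op(x)$ is $\mu(u)$-regular at
$z_a$, and the polar part of $c_x$ at $z_a$ is $\mu(u)_\fz/(t-z_a)$.
\item If $g\in U(R)\,\dot w_0\,P(R)$, then $\op(x)$ is $0$-regular at $\infty$, and
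$c_x$ vanishes at $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l\in L(R_\bz)$ be the image of $q$ under the projection $P\to L$. It solves
$$
\nabla=\partial_t+e_L+b_x+c_x.
$$

(1) Set $\tau=t-z_a$ and $\mu=\mu(u)$. In Lemma~\ref{lem:expansion}(1), write
$h=h_-h_0h_+$ according to the decomposition $U^-TU$. Then
$$
\exp(-te)g=\big(\tau^{\rv}h_-\tau^{-\rv}\big)\cdot\tau^{-\mu}\cdot
h_0\,\big(\tau^{u^{-1}\rv}h_+\tau^{-u^{-1}\rv}\big)\,p.
$$
The first factor takes values in $U^-=U_P^-U_L^-$, and the others in $P$. By
\eqref{eq:dominant}, the projection of $\tau^{u^{-1}\rv}h_+\tau^{-u^{-1}\rv}$ to $L$
has no pole. Comparing with \eqref{eq:gauss} over $R\lau\tau$, we get
$$
l=n\,\tau^{-\mu}\,y,\qquad n\in U_L^-(R\lau\tau),\quad y\in L(R\pow\tau).
$$
The connection $(\tau^\mu n^{-1})\cdot\nabla$ is solved by $y$, so it has no pole. On
the other hand, it has the form
$$
\partial_\tau+\sum_{\alpha\in\Delta_L}\tau^{\langle\alpha,\mu\rangle}e_\alpha
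+b+\Big(c_x-\frac{\mu_\fz}{\tau}\Big),
\qquad b\in(\fb^-\cap\fs)\otimes R\lau\tau.
$$
Its components in $\fs$ and in $\fz$ give the two assertions.

(2) Since $w_0^{-1}\rv=-\rv$, Lemma~\ref{lem:expansion}(2) gives
$$
\exp(-te)g=\big(t^{\rv}h_-t^{-\rv}\big)\cdot t^{2\rv}\cdot
h_0\,\big(t^{-\rv}h_+t^{\rv}\big)\,p.
$$
Hence $l=n\,t^{2\rv}y$ with $n\in U_L^-(R\lau{1/t})$ and $y\in L(R\pow{1/t})$. The
connection $(t^{-2\rv}n^{-1})\cdot\nabla$ has the form
$$
\partial_t+t^{-2}e_L+b+\Big(c_x+\frac{2(\rv)_\fz}{t}\Big),
\qquad b\in(\fb^-\cap\fs)\otimes R\lau{1/t}.
$$
It is solved by $y$, so its coefficients lie in $t^{-2}R\pow{1/t}$. In particular,
$c_x$ vanishes at $\infty$. In the coordinate $\tau=1/t$, the component in $\fs$
becomes $\partial_\tau-e_L-\tau^{-2}b$, which has no pole. Conjugating by
$(-1)^{\rv}$ gives the form \eqref{eq:mureg} with $\mu=0$.
\end{proof}

\section{Proof of the main theorem}

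\subsection{Proof of Theorem~\ref{th:embedding}}
\label{sec:embedding}

As above, $R$ denotes a finite-dimensional local $\CC$-algebra.

\step{The map $\op$ sends $\Omega(R)$ to $\Op_0(\bz,\bmu)(R)$.}

Let $x\in\Omega(R)$. By Proposition~\ref{prop:cells}, the point $x$ is adapted and
both parts of Lemma~\ref{lem:local} apply. So $\op(x)$ is $\mu(u_a)$-regular at each
$z_a$ and $0$-regular at $\infty$. Moreover, $c_x$ and $c$ have the same polar part at
each $z_a$, and both vanish at $\infty$. Hence
\begin{equation}
\label{eq:center}
c_x=c.
\end{equation}
By \eqref{eq:connection}, the Miura transform of $\op(x)$ is trivial.

\step{This map is injective.}

Let $x,\tilde x\in\Omega(R)$ have the same oper, and let $v,\tilde v$ be their factors
in \eqref{eq:gauss}. There is $n\in U_L^-(R_\bz)$ such that
$$
n\cdot(\partial_t+e_L+b_x)=\partial_t+e_L+b_{\tilde x}.
$$
The map \eqref{eq:miura} is equivariant. With \eqref{eq:center} and
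\eqref{eq:connection}, this gives
$$
nv^{-1}\cdot(\partial_t+e)=\tilde v^{-1}\cdot(\partial_t+e).
$$
By Lemma~\ref{lem:free}, $v=\tilde vn$. As $n$ takes values in $P$, we get
$\exp(-te)x=\exp(-te)\tilde x$ in $(G/P)(R_\bz)$. Evaluating at any value of $t$ other
than the $z_a$ yields $x=\tilde x$.

\step{The scheme $\Omega$ has length $d$, and $\op$ is a closed embedding.}

The scheme $\Op_0(\bz,\bmu)$ is finite, so $\Omega$ is finite by Step~2 with $R=\CC$.
Step~1, applied to the local rings of $\Omega$, defines a morphism
$\op:\Omega\to\Op_0(\bz,\bmu)$. By functoriality, it induces the previous maps on
$R$-points. By Step~2 with $R=\CC$ and $R=\CC[\varepsilon]/(\varepsilon^2)$, it is
injective on closed points and on tangent spaces. A morphism of finite $\CC$-schemes
with these two properties is a closed embedding.

The codimensions of the varieties $\exp(z_ae)X^{u_a}$ add up to $\dim G/P$, and their
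intersection is finite. By Proposition~\ref{prop:cells}, each of them is smooth at
every point of $\Omega$. The intersection multiplicities are therefore the lengths of
the local rings of $\Omega$ \cite[Section 8.2]{Ful}, and $\Omega$ has length $d$.

\step{The image.}

Let $\partial_t+e_L+b$ represent a closed point of $\Op_0(\bz,\bmu)$ with trivial
Miura transform. Choose $\gamma\in U^-(\CC_\bz)$ such that
$$
\gamma\cdot(\partial_t+e)=\partial_t+e+b+c.
$$
The function $y=\gamma\exp(-te)$ solves this connection, so $y'y^{-1}$ takes values in
$\fp$. Hence the coset $Py(t)$ does not depend on $t$. Choose $g\in G$ such that
$y(t)g\in P$ for all $t$, and set $x=gP$. Write $\gamma^{-1}=vn$ with
$v\in U_P^-(\CC_\bz)$ and $n\in U_L^-(\CC_\bz)$. Then
$$
\exp(-te)g=v\cdot(nyg).
$$
So $x$ is adapted, and this is its decomposition \eqref{eq:gauss}. From
$v^{-1}=n\gamma$ we deduce that $\op(x)$ is the given oper and that $c_x=c$.

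It remains to see that $x\in\Omega$. Let $C^{v_a}$ be the cell containing
$\exp(-z_ae)x$. By Lemma~\ref{lem:local}(1), the oper is $\mu(v_a)$-regular at $z_a$.
It is also $\mu(u_a)$-regular there, so $\mu(v_a)$ and $\mu(u_a)$ have the same
component in $\fs$. Their components in $\fz$ are both equal to the residue of $c_x=c$
at $z_a$. Thus $v_a^{-1}\rv=u_a^{-1}\rv$, and $v_a=u_a$ because $\rv$ is regular.
\qed

\subsection{Proof of Theorem~\ref{th:main}}

Let $G$ be any semisimple group again, and let $(u_1,\dots,u_s)$ be Levi-movable for
$G/P$. For the group $G^\vee$, the coweight $\mu(u)$ is the weight $\lambda(u)$ of $G$.
Condition \eqref{eq:levi} says that $\sum_a\lambda(u_a)-\lambda(u_0)$ lies in the span
of the roots of $L$. This is condition \eqref{eq:colevi} for $G^\vee/P^\vee$.

So Theorem~\ref{th:embedding} applies to $G^\vee/P^\vee$. The Lie algebra called
$\fs^\vee$ in Theorem~\ref{th:Ryb} is now $[\fl,\fl]$, and
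$$
M_0=\big(V_L(\lambda(u_1))\otimes\cdots\otimes V_L(\lambda(u_s))\big)^{[L,L]}.
$$
By \eqref{eq:length}, a scheme of length $d^\vee$ embeds in a scheme of length $m$.
Hence $d^\vee\leq m$. By Lemma~\ref{lem:dual}, the integer $d^\vee$ equals $d/\kappa$,
and it is positive since $d\neq0$.
\qed

\medskip

For general $\bz$ both schemes are reduced, and the last assertion of
Theorem~\ref{th:embedding} refines the inequality to an exact count.

\begin{coro}
\label{cor:lines}
Consider a Levi-movable problem and general $z_1,\dots,z_s$. The Gaudin algebra of
$[\fl,\fl]$ decomposes $M_0$ into $m$ eigenlines. Exactly $d/\kappa$ of them correspond
to an oper whose Miura transform is the trivial $\fg^\vee$-oper.
\end{coro}

\section{About the sharpness of the bound}
\label{sec:examples}

All the examples are quadrics. Let $G=\SO_{r+2}$ with $r\geq3$, and let $G/P$ be the
quadric of dimension $r$, with hyperplane class $H$. Then
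$[\fl,\fl]=\mathfrak{so}_r$. For $j<r/2$, there is a unique $u\in W^P$ of length $j$.
It satisfies $\sigma_u=H^j$, and $V_L(\lambda(u))=\wedge^j\CC^r$ as an
$\mathfrak{so}_r$-module. All roots of $U_P$ have the same restriction to $\fz$, so
\eqref{eq:levi} holds for every Schubert problem. Hence any problem made of such
classes is Levi-movable, with $d=2$.

\begin{exple}
The factor $\kappa$ cannot be dropped. Let $r$ be odd, and take $r$ hyperplanes. Each
$\Phi(u_a)$ consists of one long root, while $U_P$ has $r-1$ long roots and one short
root. So $\kappa=2$. The determinant spans the $\SO_r$-invariants of
$(\CC^r)^{\otimes r}$, so $m=1$ and $d=\kappa m$.
\end{exple}

\begin{exple}
No function of $d$ bounds $m$ from above, even in simply laced types. Let $r$ be even,
and take $r$ hyperplanes. The complete contractions and the determinant form a basis
of the $\SO_r$-invariants of $(\CC^r)^{\otimes r}$. So $d=2$, while
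$$
m=1+1\cdot3\cdot5\cdots(r-1).
$$
\end{exple}

A Littlewood--Richardson coefficient equal to $2$ becomes $n+1$ when the weights are
multiplied by $n$ \cite{Ike,She}. The last example shows that
Corollary~\ref{cor:fulton} has no such extension. It also shows that $d\leq m$ can be
an equality with $d>1$, so that it cannot be improved to $d^2\leq m$.

\begin{exple}
Let $k\geq1$ and $r=6k$, and take three times the class $H^{2k}$. We claim that
$$
d=m=2\qquad\text{and}\qquad m(2n)\geq\binom{n+k}{k}.
$$
The $\SO_r$-invariants of $(\wedge^{2k}\CC^r)^{\otimes3}$ are spanned by the images of
the determinant and of the complete contractions. A contraction with nonzero image
joins any two of the three factors exactly $k$ times, and all such contractions have
the same image up to sign. So $m\leq2$, and Theorem~\ref{th:main} gives $m=2$.

Let $A_1,A_2,A_3$ be $r\times2k$ matrices whose columns are bases of isotropic
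subspaces of $\CC^r$, and set $M_{ij}=A_i^{\mathsf T}A_j$. Write
$$
\det\begin{pmatrix}0&M_{12}&tM_{13}\\M_{21}&0&M_{23}\\M_{31}&M_{32}&0\end{pmatrix}
=\sum_jF_j\,t^j.
$$
Each $F_j$ is $\SO_r$-invariant, and is multiplied by $\det(g)^2$ when one of the $A_i$
is replaced by $A_ig$. By the Borel--Weil theorem, the monomials of degree $n$ in the
$F_j$ lie in a space of dimension $m(2n)$. It is thus enough to show that the ratios
$F_1/F_0,\dots,F_k/F_0$ are algebraically independent.

We evaluate them on direct sums of $k$ configurations depending on one parameter each,
a device used for $\GL_n$ by Chaput and Ressayre \cite{CR}. Every complex symmetric
$r\times r$ matrix is the Gram matrix of $r$ vectors of $\CC^r$. So, for any nonzero
$y_1,\dots,y_k$, we can arrange that
$$
M_{12}=M_{23}=I_{2k},\qquad
M_{31}=C=\bigoplus_{i=1}^k\begin{pmatrix}0&1\\y_i&0\end{pmatrix}.
$$
The determinant is then $\pm\det(C+tC^{\mathsf T})$, whence
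$$
\sum_j\frac{F_j}{F_0}\,t^j=\prod_{i=1}^k\big(1+(y_i+y_i^{-1})t+t^2\big).
$$
The coefficients of $t,\dots,t^k$ determine the elementary symmetric functions of the
$y_i+y_i^{-1}$. They are therefore algebraically independent, which proves the claim.
\end{exple}

\begin{thebibliography}{KTW04}

\bibitem[BK06]{BK}
P.~Belkale and S.~Kumar,
\emph{Eigenvalue problem and a new product in cohomology of flag varieties},
Invent. Math. \textbf{166} (2006), 185--228.

\bibitem[BKR12]{BKR}
P.~Belkale, S.~Kumar and N.~Ressayre,
\emph{A generalization of Fulton's conjecture for arbitrary groups},
Math. Ann. \textbf{354} (2012), 401--425; arXiv:1004.4379.

\bibitem[BGG73]{BGG}
I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand,
\emph{Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem[CR22]{CR}
P.-E. Chaput and N.~Ressayre,
\emph{Bidilation of small Littlewood-Richardson coefficients}, arXiv:2206.03054.

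\bibitem[DS85]{DS}
V.~G. Drinfeld and V.~V. Sokolov,
\emph{Lie algebras and equations of Korteweg--de Vries type},
J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[EH83]{EH}
D.~Eisenbud and J.~Harris,
\emph{Divisors on general curves and cuspidal rational curves},
Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[FFR10]{FFR}
B.~Feigin, E.~Frenkel and L.~Rybnikov,
\emph{Opers with irregular singularity and spectra of the shift of argument
subalgebra}, Duke Math. J. \textbf{155} (2010), 337--363; arXiv:0712.1183.

\bibitem[FR23]{FR}
L.~Francone and N.~Ressayre,
\emph{Intersection multiplicity one for the Belkale-Kumar product in $G/B$},
arXiv:2312.02574.

\bibitem[Fre04]{Fre04}
E.~Frenkel,
\emph{Opers on the projective line, flag manifolds and Bethe Ansatz},
Mosc. Math. J. \textbf{4} (2004), 655--705; arXiv:math/0308269.

\bibitem[Fre05]{Fre05}
E.~Frenkel, \emph{Gaudin model and opers},
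in Infinite dimensional algebras and quantum integrable systems,
Progr. Math. 237, Birkh\"auser, 2005, 1--58; arXiv:math/0407524.

\bibitem[FG06]{FG}
E.~Frenkel and D.~Gaitsgory,
\emph{Local geometric Langlands correspondence and affine Kac-Moody algebras},
in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006,
69--260.

\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Ike16]{Ike}
C.~Ikenmeyer, \emph{Small Littlewood--Richardson coefficients},
J. Algebraic Combin. \textbf{44} (2016), 1--29.

\bibitem[KTW04]{KTW}
A.~Knutson, T.~Tao and C.~Woodward,
\emph{The honeycomb model of $\GL_n(\CC)$ tensor products II: Puzzles determine facets
of the Littlewood-Richardson cone}, J. Amer. Math. Soc. \textbf{17} (2004), 19--48.

\bibitem[MTV09]{MTV}
E.~Mukhin, V.~Tarasov and A.~Varchenko,
\emph{Schubert calculus and representations of the general linear group},
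J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem[Ngu20]{Ngu}
K.~Nguyen Duc,
\emph{On the shifted Littlewood-Richardson coefficients and Littlewood-Richardson
coefficients}, arXiv:2004.01121.

\bibitem[Pur10]{Pur}
K.~Purbhoo,
\emph{Reality and transversality for Schubert calculus in $\mathrm{OG}(n,2n+1)$},
Math. Res. Lett. \textbf{17} (2010), 1041--1046.

\bibitem[Res10]{Res}
N.~Ressayre,
\emph{Geometric invariant theory and the generalized eigenvalue problem},
Invent. Math. \textbf{180} (2010), 389--441.

\bibitem[Ryb20]{Ryb}
L.~Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture},
Int. Math. Res. Not. IMRN (2020), 8766--8785; arXiv:1608.04625.

\bibitem[She16]{She}
C.~Sherman,
\emph{Quiver generalization of a conjecture of King, Tollu, and Toumazet},
arXiv:1603.05626.

\bibitem[Sot00]{Sot}
F.~Sottile, \emph{Some real and unreal enumerative geometry for flag manifolds},
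Michigan Math. J. \textbf{48} (2000), 573--592.

\end{thebibliography}

\end{document}
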